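\documentclass[a4paper,11pt]{amsart}
\usepackage{hyperref,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\T}{\mathbb{T}^2}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Periodic solutions of a Benney reduction]
      {A short proof of Bialy's theorem on periodic solutions of a Benney reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bialy proved that doubly periodic solutions of the $3$ by $3$
dispersionless Lax reduction of the Benney chain do not depend on time.
These solutions describe the quartic integrals $F$ of Hamiltonians
$H=p^2/2+u(q,t)$. We give a short elementary proof, valid for $C^1$
solutions. We show that the quadratic polynomial $F_t$ vanishes at the
three roots of $F_p$. For non-real roots this takes one integration by
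parts. For real roots it follows by looking at one extremum of
$F_{pp}F_q^2$. No blow up analysis and no description of the hyperbolic
and elliptic regions is needed.
\end{abstract}

\maketitle

\section{Introduction}

Consider a Hamiltonian $H=p^2/2+u(q,t)$ whose potential is a function on
a torus $\T=\R^2/\Gamma$, where $\Gamma$ is any lattice. By analogy with
Birkhoff's conjecture on billiards, one expects $H$ to be integrable only
when $u$ is a traveling wave. For integrals polynomial in $p$ this becomes
a question about a quasi-linear system, see \cite{kozlov,B94,B09}. In
degree four the integral is normalized as
$$F=\tfrac14p^4+up^2+vp+w,$$
where $u,v,w$ are real functions on $\T$. It is conserved when
\begin{equation}\label{cons}
 F_t+pF_q-u_qF_p=0,
\end{equation}
that is, when
\begin{equation}\label{system}
 u_t+v_q=0,\qquad v_t+w_q-2uu_q=0,\qquad w_t-vu_q=0.
\end{equation}
This is the case $n=3$ of the dispersionless Lax reduction of the Benney
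chain; in \cite{B09} the unknowns are called $u_1,u_2,u_3$. Its
eigenvalues are the roots of $F_p=p^3+2up+v$. They may be complex and may
collide, so the type of the system is not known in advance.

The purpose of this note is a simpler proof of the main theorem of
\cite{B09}.

\begin{theorem}[Bialy]\label{main}
If $(u,v,w)$ is a $C^1$ solution of \eqref{system} on $\T$, then $u,v,w$
do not depend on $t$.
\end{theorem}

\begin{corollary}\label{cor}
Either $u,v,w$ are constants, or $u=u(q)$ and $F=H^2+\mathrm{const}$. In
both cases the energy $H$ is an integral.
\end{corollary}

The proof in \cite{B09} takes the critical values of $F$ as coordinates,
by MacLane's theorem. From the Gibbons--Tsarev relations \cite{GT} it
obtains a Riccati equation, and it runs Lax's blow up argument \cite{lax}
with estimates near the boundary of the hyperbolic region. The elliptic
region is treated by the strong maximum principle. Each region is then
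shown to consist of strips, and the degenerate set is studied last.
Related methods are applied to the $2$ by $2$ system in \cite{B94}, to
geodesic flows in \cite{BM11}, and to larger systems with a single real
eigenvalue in \cite{BM17}.

Here we only count the zeros of the polynomial $F_t$. All real eigenvalues
are handled together, by the first derivative test for
$$Y=F_{pp}F_q^2$$
on the compact set $\{F_p=0\}$. Collisions of eigenvalues do no harm,
since $Y$ is continuous and vanishes there. The only possible location of
a nonzero extremum is $p=0$, and an algebraic identity disposes of it. The
tools are the implicit function theorem, the flow of a $C^1$ vector field,
and integration by parts.

Several ingredients come from earlier work, although we prove all that we
use. Critical values serve as Riemann invariants in \cite{B09}. Up to
sign, $Y$ is the square of Bialy's version of Lax's variable, and
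Lemma~\ref{formulas}(c) is his Riccati equation, derived here directly
from \eqref{cons}. The statement of Lemma~\ref{elliptic} is also in
\cite{B09} (see also \cite{BM11,BM17}); we prove it by the classical
device of integrating the Jacobian of a solution of a Beltrami equation.
Counting zeros with multiplicities, as in Section~\ref{sec:deg}, appears
in \cite[Section 4]{BM17}, in an argument credited to Shustin. The main
new step is the proof of Lemma~\ref{real}.

Section~\ref{sec:obs} lists four formulas. Sections~\ref{sec:ell},
\ref{sec:real} and \ref{sec:deg} treat non-real, real and multiple
eigenvalues. The formulas are verified in Section~\ref{sec:formulas}.

\section{Basic observations}\label{sec:obs}

We write $F(\lambda)$ for $F(\lambda,q,t)$, and likewise for the partial
derivatives of $F$. Being an identity of polynomials, \eqref{cons} holds
for complex $p$ too. A simple root $\lambda$ of $F_p$ is locally a $C^1$
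function of $(q,t)$. For such a root put
$$r=F(\lambda),\qquad a=F_{pp}(\lambda)\neq0.$$

\begin{lemma}\label{formulas}
\begin{enumerate}[(a)]
\item We have $r_q=F_q(\lambda)$, $r_t=F_t(\lambda)$ and
$r_t+\lambda r_q=0$.
\item If $r=g+if$ with $g,f$ real, then
$g_tf_q-g_qf_t=(\operatorname{Im}\lambda)\,|r_q|^2$.
\item If $\lambda$ is real, then $Y(\lambda)=ar_q^2$ is differentiable
along each characteristic $\dot q=\lambda(q,t)$, and
$$\frac{d}{dt}\,(ar_q^2)=\frac{6\lambda r_q^3}{a}.$$
\item If $\lambda,\lambda_+,\lambda_-$ are the three roots of $F_p$, in
any order, then
$$F(\lambda_+)-F(\lambda_-)=\tfrac14\lambda(\lambda_+-\lambda_-)^3.$$
\end{enumerate}
\end{lemma}

\section{Non-real eigenvalues}\label{sec:ell}

Let $\Omega\subseteq\T$ be the open set where $F_p$ has non-real roots.
These roots are simple.

\begin{lemma}\label{elliptic}
The critical values of $F$ at the non-real roots are locally constant on
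$\Omega$. In particular, $F_t$ vanishes at these roots.
\end{lemma}

\begin{proof}
By conjugation it suffices to consider the root with
$\operatorname{Im}\lambda>0$. Write $r=g+if$. At a point of
$\partial\Omega$ all roots are real, so $f$ tends to $0$ there. Hence
$\{|f|\ge\varepsilon\}$ is a compact subset of $\Omega$ for each
$\varepsilon>0$. Take a smooth function $\varphi$ with $\varphi=0$ on
$[-\varepsilon,\varepsilon]$ and $\varphi'>0$ elsewhere. Then
$\psi=\varphi(f)$ has compact support in $\Omega$, and
Lemma~\ref{formulas}(b) gives
$$\int_\Omega\varphi'(f)\,(\operatorname{Im}\lambda)\,|r_q|^2\,dq\,dt
 =\int_\Omega(g_t\psi_q-g_q\psi_t)\,dq\,dt=0.$$
The last equality is integration by parts for smooth $g$, and follows by
approximation for $g\in C^1$.

As $\varepsilon$ is arbitrary, $r_q=0$ wherever $f\ne0$, and there
$r_t=-\lambda r_q=0$ as well. Thus $d(f^2)=0$ on all of $\Omega$, so $f$
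is locally constant. Now (b) gives $r_q=0$ on all of $\Omega$, and (a)
gives $r_t=0$.
\end{proof}

\section{Real eigenvalues}\label{sec:real}

\begin{lemma}\label{real}
$F_t$ vanishes at every simple real root of $F_p$.
\end{lemma}

\begin{proof}
The set $\Sigma=\{(p,q,t)\in\R\times\T: F_p=0\}$ is compact, and
$Y=F_{pp}F_q^2$ is continuous on it. Let
$$Z=\{(p,q,t)\in\Sigma:\ pY\neq0\}.$$
Since $F_t=-pF_q$ on $\Sigma$, it is enough to prove that $Z$ is empty.

Suppose it is not. If $Y$ is positive somewhere on $Z$, let
$x_0=(p_0,q_0,t_0)$ be a maximum point of $Y$ on the closure
$\overline Z$. Otherwise $Y<0$ on $Z$, and we let $x_0$ be a minimum point
of $Y$ on $\overline Z$. In both cases $Y(x_0)\ne0$. So $p_0$ is a simple
root, and near $x_0$ the set $\Sigma$ is a graph $p=\lambda(q,t)$.

If $p_0\neq0$, then $Z$ contains a neighborhood of $x_0$ in $\Sigma$, and
$Y(\lambda)$ has a local extremum at $(q_0,t_0)$. But by
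Lemma~\ref{formulas}(c) its derivative along the characteristic through
this point is not zero. Hence $p_0=0$.

At $(q_0,t_0)$ we therefore have $v=0$ and $Y(x_0)=2uF_q^2$, so $u$ is
nonzero and has the sign of $Y(x_0)$. The other two roots,
$\pm\sqrt{-2u}$, are simple. They extend to distinct $C^1$ roots
$\lambda_\pm$ on a small disc $B$ centered at $(q_0,t_0)$. We claim that
$F(\lambda_+)$ and $F(\lambda_-)$ are constant on $B$.

If $Y(x_0)>0$, then $\lambda_\pm$ are not real, and the claim is
Lemma~\ref{elliptic}. If $Y(x_0)<0$, then $\lambda_\pm$ are real and
nonzero, and $F_{pp}(\lambda_\pm)>0$ on $B$, the value at the center being
$-4u$. Thus $Y(\lambda_\pm)\geq0$. In this case $Y<0$ on $Z$, so the
graphs of $\lambda_\pm$ miss $Z$. This forces $F_q(\lambda_\pm)=0$, and
the claim follows from Lemma~\ref{formulas}(a).

By Lemma~\ref{formulas}(d), the function $\lambda(\lambda_+-\lambda_-)^3$
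is constant on $B$. It vanishes at the center, so $\lambda\equiv0$ on $B$.
Then a neighborhood of $x_0$ misses $Z$, contrary to $x_0\in\overline Z$.
\end{proof}

\section{Multiple eigenvalues and the end of the proof}\label{sec:deg}

\begin{proof}[Proof of Theorem \ref{main}]
We must show that the polynomial $F_t=u_tp^2+v_tp+w_t$ is zero. Where
$F_p$ has three distinct roots, $F_t$ vanishes at all three by
Lemmas~\ref{elliptic} and \ref{real}, and so it is zero. By continuity, it
remains to consider the open set $V$ of interior points of the set where
$F_p$ has a multiple root.

On $V\cap\{u\neq0\}$ there is a double root $\lambda=-3v/(4u)$, which is a
$C^1$ function, and a simple real root $-2\lambda$. Differentiating
$F_p(\lambda)=0$ and using $F_{pp}(\lambda)=0$, we get
$F_{pt}(\lambda)=F_{pq}(\lambda)=0$. The $p$-derivative of \eqref{cons} is
$$F_{pt}+pF_{pq}-u_qF_{pp}+F_q=0.$$
So $F_q(\lambda)=0$, and then $F_t(\lambda)=0$ by \eqref{cons}. Thus $F_t$
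has a double zero at $\lambda$. It also vanishes at $-2\lambda$ by
Lemma~\ref{real}, and hence it is zero.

On the interior of $V\cap\{u=0\}$ we have $u=v=0$, so $F_t=w_t=vu_q=0$.
This set and $V\cap\{u\ne0\}$ together are dense in $V$, which finishes
the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By the theorem, \eqref{system} reduces to $v_q=0$, $(w-u^2)_q=0$ and
$vu_q=0$. So $v$ and $w-u^2$ are constants. If $v\ne0$, then $u$ and $w$
are constant too. If $v=0$, then $F=H^2+(w-u^2)$.
\end{proof}

\section{Proof of Lemma \ref{formulas}}\label{sec:formulas}

(a) Use the chain rule, $F_p(\lambda)=0$, and \eqref{cons} at $p=\lambda$.

(b) By (a), $g_tf_q-g_qf_t=\operatorname{Im}(\overline{r_t}\,r_q)
=-\operatorname{Im}(\bar\lambda)\,|r_q|^2$.

(c) Let a dot denote the derivative along characteristics. First,
\begin{equation}\label{rq}
 (r_q)^{\displaystyle\cdot}=-\lambda_q r_q .
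\end{equation}
For $C^2$ solutions this is the $q$-derivative of $r_t+\lambda r_q=0$. For
$C^1$ solutions we argue in the standard way. Let $q=Q(s,t)$ be the
characteristic with $Q(s,t_0)=s$. Then $r(Q(s,t),t)=r(s,t_0)$, so $r_qQ_s$
does not depend on $t$. Since $Q_s>0$ and $\partial_tQ_s=\lambda_qQ_s$, we
obtain \eqref{rq}.

Next put $X=\partial_t+p\,\partial_q-u_q\partial_p$. Differentiating
\eqref{cons} once and twice in $p$ gives $XF_p=-F_q$ and
$XF_{pp}=-2F_{pq}$. For any $C^1$ function $G(p,q,t)$, the derivative of
$G(\lambda)$ along a characteristic equals $XG+(\dot\lambda+u_q)G_p$ at
$p=\lambda$. Taking $G=F_p$ and $G=F_{pp}$, we find
$$0=-r_q+(\dot\lambda+u_q)\,a,\qquad
 \dot a=-2F_{pq}(\lambda)+6\lambda\,(\dot\lambda+u_q).$$
The $q$-derivative of $F_p(\lambda)=0$ reads
$F_{pq}(\lambda)=-a\lambda_q$. Therefore
$$\dot a=2a\lambda_q+6\lambda r_q/a .$$
Together with \eqref{rq} this gives (c), as the terms with $\lambda_q$
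cancel.

(d) The roots sum to zero. So with $s=p+\lambda/2$ and
$\delta=(\lambda_+-\lambda_-)/2$ we have
$F_p=(s^2-\delta^2)(s-\frac32\lambda)$. The integral of this from
$s=-\delta$ to $s=\delta$ is $2\lambda\delta^3$. \qed

\section{Concluding remarks and a question}

1. The degree of $F$ plays no role in the proof of
Lemma~\ref{formulas}(c), provided $6\lambda$ is replaced by
$F_{ppp}(\lambda)$. So in every degree a nonzero local extremum of $Y$ on
$\Sigma$ must lie on $\{F_{ppp}=0\}$. For the cubic integrals of
\cite{B94} this set is empty, and the analog of Lemma~\ref{real} is
immediate.

2. For quartic integrals the set $\{F_{ppp}=0\}$ is $\{p=0\}$, and
Lemma~\ref{formulas}(d) detects a root there through the equality of the
other two critical values. Is there a substitute for this identity in
degree five? The reduction found in \cite{BM17}, in which genuine
nonlinearity fails, is a natural test case.

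\end{document}
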